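# Generalized List Decoding with Feedback: Constant List Size Achieves Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study list decoding over *general adversarial channels* when the sender sees the past channel outputs. Without feedback, the known codes within $\delta$ of the list decoding capacity $C$ use lists of size $\Theta(1/\delta)$, and for bit flips no fixed list size reaches $C$. We prove:

> For every adversarial channel with unconstrained inputs and a convex noise constraint with nonempty interior, there is a *fixed* list size at which the capacity with feedback equals $C$.

The channel law may be stochastic. When it is deterministic, our codes have zero error and $\lfloor e^{nC}\rfloor$ messages at *every* blocklength $n$. Other results include:

1. a single-letter achievable rate for each prescribed list size, for deterministic channels with a noise budget;
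2. the exact *unique* decoding capacity with feedback at low noise, for a large family of channels;
3. the exact $(L-1)$-list decoding capacity of the $q$-ary channel with feedback, at every error fraction, whenever $q\ge 2L-1$. The case $L=2$ solves Berlekamp's feedback problem for all $q\ge3$.

## I. Warmup

Alice sends $n$ symbols to Bob, and James, who knows her message, corrupts some of them. After each step Alice learns what Bob received.

1. **Ternary errors.** Suppose James may change $20\%$ of a ternary word. The volume bound limits the rate to about $0.663$ bits. We show that this rate is achievable with a unique answer.
2. **Heavy bit flips.** Suppose James may flip $40\%$ of the bits. Unique decoding at positive rate is impossible even with feedback, and the volume bound is $C\approx0.029$ bits. We show that lists of size $26$ support $\lfloor 2^{nC}\rfloor$ messages for every $n$.

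Here is the idea behind the second example. Every message starts with weight $1$. At each step its weight is multiplied by $1.2$ if the bit assigned to it is the one received, and by $0.8$ otherwise. The true message ends with weight at least $2^{nC}$. If Alice could always split the weight evenly between the two bits, the total weight would never grow, and few messages could end up that heavy.

She cannot do so, because a few messages may hold most of the weight. However, a heavy message should be measured by the *logarithm* of its weight, and $\ln1.2+\ln0.8<0$. We show that this slack pays for all the rounding, on every channel.

## II. Introduction

### A. Fixed list size

Zhang, Budkuley and Jaggi [1] studied list decoding over general adversarial channels, extending the unique decoding work [2]. They showed that lists of size $O(1/\delta)$ come within $\delta$ of a single-letter quantity $C$, and that a typical random code needs lists of this order. For fixed list size they characterized when the capacity is positive.

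The *value* of the capacity at a fixed list size is unknown even for bit flips. In that case it is strictly below $C$, as Blinovsky showed [3]; see also [4].

### B. Feedback

Among the open directions in [1] are channels with feedback and channels with stochastic transition laws. Feedback is well understood for unique decoding from bit flips [5], [6]. For larger alphabets, to our knowledge, the capacity was not known at all noise levels even for ordinary symbol errors. The monograph [7] surveys adversarial channel models.

## III. Our contributions

We show that feedback makes the fixed-list-size problem exactly solvable in great generality.

1. Some fixed list size achieves $C$, and no subexponential list size exceeds it (Theorem 3).
2. For deterministic channels with a noise budget, every list size has a single-letter achievable rate (Theorem 6).
3. Unique decoding already achieves $C$ at low noise on the $q$-ary, Lee, $Z$ and adder channels, among others (Theorem 7).
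4. For $q$-ary errors with $q\ge2L-1$, the capacity is determined at all noise levels (Theorem 8).

These results use feedback and assume unconstrained inputs. We do not determine the fixed-list-size capacity without feedback.

## IV. Overview of techniques

1. **Weights.** Convex duality gives an input distribution $P$ and multipliers $u(x,y)$ with $\sum_xP(x)u(x,y)\le1$. The true message gains a factor $e^{C}$ per step on average.
2. **A potential.** We track $\inf_z\big[\Lambda z+\sum_m\ln(1+w_me^{-z})\big]$, where $w_m$ is the weight of message $m$. It is linear in the light weights and logarithmic in the heavy ones.
3. **Rounding.** A greedy partition of the messages misses the proportions $P$ by at most the size of one item. Whenever it misses, every part contains many items at least that large. The concavity gain from these items exceeds the rounding loss, so the potential never increases.
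4. **Small lists.** A slower transition from the linear to the logarithmic regime separates the messages into a few *leaders* and a divisible *crowd*. Each step then becomes a one-shot game.

## V. Prior work

### A. Berlekamp and Zigangirov

The feedback capacity for bit flips follows the volume bound up to a critical noise level, and then follows the tangent line that vanishes at $1/3$ [5], [6]. Weighting candidates by their error counts goes back to [5], and balancing posterior mass to Horstein [8].

### B. Shannon, Elias and Ahlswede

Without a constraint on the noise, feedback capacities were studied by Shannon [9], Elias [10] and Ahlswede [11]. One can then shrink the list and resolve it in $o(n)$ further steps, provided the capacity is positive. Under a noise budget, James can save errors for that last stage.

### C. Larger alphabets and other channels

Ahlswede, Deppe and Lebedev [12] determined the $q$-ary capacity for error fractions $p\ge1/q$. For $p<1/q$, their lower bound meets the volume bound only at a discrete set of points; see also [13]. Other work treats general error costs with a bounded total budget [14], the $Z$-channel [15], and additive channels [16].

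### D. Lists with feedback

Shayevitz [17] studied fixed lists for bit flips with feedback, which is the binary special case of our setting. Gupta and Zhang [18] showed that, for each list size, the binary decoding radius stays below $1/2$. So the list size in Theorem 3 must depend on the channel.

### E. Borrowed tools

Our greedy rule is Graham's scheduling rule [19]. Nearly balanced partitions also appear in feedback codes for random noise [20]. Our potentials are smoothed versions of the variational formula for a sum of largest entries [21].

## VI. Organization of the paper

Sections VII and VIII give preliminaries and definitions. Section IX proves the main theorem, and Section X treats a prescribed list size. Sections XI and XII apply this to low noise and to $q$-ary errors. Section XIII contains sanity checks and Section XIV lists open problems.

## VII. Notation and preliminaries

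From here on, logarithms are natural and rates are in nats. We write $\Delta(\mathcal X)$ for the probability simplex on $\mathcal X$ and $h$ for the binary entropy. The type of a word is its empirical distribution. We use the convention $e^{-\mu\cdot\infty}=0$ for all $\mu\ge0$.

If $\mathbf x\sim P$, the standard variational formula for mutual information is
$$I(\mathbf x;\mathbf y)=\max\Big\{\mathbb E\ln u(\mathbf x,\mathbf y):\ u\ge0,\ \sum_xP(x)u(x,y)\le1\ \ \forall y\Big\}.\tag{1}$$
For $U\ge1$ and $-1<a\le U-1$,
$$\ln(1+a)=a-\int_0^a\frac{r\,dr}{1+r}\le a-\frac{a^2}{2U}.\tag{2}$$

**Lemma 1 (Greedy partition).** *Let $\pi_1,\dots,\pi_M\in[0,1]$ have sum $\Lambda$, and let $P\in\Delta(\mathcal X)$. There are an assignment $m\mapsto x_m\in\mathcal X$ and a number $\eta\ge0$ such that, for every $x$, the quantities*
$$\ell_x=\sum_{m:x_m=x}\pi_m,\qquad \sigma_x=\sum_{m:x_m=x}\pi_m^2$$
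*satisfy*
$$|\ell_x-\Lambda P(x)|\le\eta,\qquad \sigma_x\ge\eta\,(\Lambda P(x)-1).$$

*Proof.* Give bin $x$ capacity $\Lambda P(x)$. Take the items in decreasing order, and put each into a bin with the largest remaining capacity. If no bin ever overflows, all bins end exactly full, and we take $\eta=0$.

Otherwise let $\eta$ be the size of the first item that causes an overflow. Just before it is placed, every bin has remaining capacity less than $\eta\le1$. So bin $x$ already holds mass at least $\Lambda P(x)-1$, in items of size at least $\eta$. This gives the bound on $\sigma_x$, and shows that no final deficit exceeds $\eta$.

The remaining capacities always sum to the unplaced mass, so each item enters a bin whose remaining capacity is nonnegative. Since all later items have size at most $\eta$, no overflow exceeds $\eta$. ∎

## VIII. Basic definitions

**Definition 2 (Channels and feedback codes).** An *adversarial channel* consists of finite alphabets $\mathcal X,\mathcal S,\mathcal Y$, a law $W(y|x,s)$, and a closed convex set $\lambda_{\mathbf s}\subseteq\Delta(\mathcal S)$. We assume that $\lambda_{\mathbf s}$ has an interior point $Q_0$, relative to the affine hull of $\Delta(\mathcal S)$. In particular, $Q_0$ has full support. The channel is *deterministic* if the output is a function $W(x,s)$.

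A *feedback code* specifies the input $x_t$ as a function of the message $m\in[M]$ and of $y_1,\dots,y_{t-1}$. Bob outputs a list of at most $L-1$ messages. James knows the code, the message and the past outputs, and may randomize. The type of his state sequence must lie in $\lambda_{\mathbf s}$.

The error probability is the largest probability, over messages and strategies of James, that the list misses the message. We let $C^{\rm fb}_{L-1}$ be the supremum of rates achievable with vanishing error probability. For deterministic channels, vanishing error means zero error.

As in [1], set
$$C=\max_{P\in\Delta(\mathcal X)}\ \min_{V\in\mathcal V(P)}I(\mathbf x;\mathbf y),$$
where $(\mathbf x,\mathbf s,\mathbf y)\sim PVW$, and $\mathcal V(P)$ is the set of kernels $V(s|x)$ whose state marginal $PV$ lies in $\lambda_{\mathbf s}$.

The maximum is attained. Indeed, if $V\in\mathcal V(P)$, then $(1-\eta)V+\eta Q_0\in\mathcal V(P')$ for all $P'$ close enough to $P$. Hence the inner minimum is upper semicontinuous in $P$.

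**Cost channels.** A *cost channel* is a deterministic channel with
$$\lambda_{\mathbf s}=\Big\{Q:\sum_sQ(s)a(s)\le p\Big\},\qquad \min_s a(s)=0,\quad p>0.$$
Put $c(x,y)=\min\{a(s):W(x,s)=y\}\in[0,\infty]$, and call $y$ a *free output* of $x$ if $c(x,y)=0$. Every input has a free output, and every admissible transmission satisfies $\sum_tc(x_t,y_t)\le pn$. Define
$$g(\mu)=-\ln\min_P\max_y\sum_xP(x)e^{-\mu c(x,y)},\qquad\mu\ge0.\tag{3}$$
This function is nondecreasing. Taking $y$ to be a free output of the most likely input shows that $g\le\ln|\mathcal X|$.

## IX. List decoding capacity with feedback

**Theorem 3 (Main theorem).** *For every adversarial channel there is an $L$ with $C^{\rm fb}_{L-1}=C$. More precisely:*

1. *If the channel is deterministic, then for every $n$ there is a zero-error feedback code with $\lfloor e^{nC}\rfloor$ messages and list size $L-1$.*
2. *In general, for every $\varepsilon>0$ there is a $B$ such that, for every $n$, some feedback code with $\lfloor e^{nC-B\sqrt n}\rfloor$ messages and list size $L-1$ has error probability at most $\varepsilon$.*
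3. *No rate above $C$ is achievable, even with lists of size $e^{o(n)}$.*

### A. Multipliers

**Lemma 4.** *There are a subset $\mathcal X'\subseteq\mathcal X$, a distribution $P$ with support $\mathcal X'$, and functions $u:\mathcal X'\times\mathcal Y\to[0,\infty)$ and $\psi:\mathcal S\to\mathbb R$ such that:*

- *(a) $\sum_xP(x)u(x,y)\le1$ for every $y$;*
- *(b) $\sum_sQ(s)\psi(s)\le0$ for every $Q\in\lambda_{\mathbf s}$;*
- *(c) $D(x,s):=\sum_yW(y|x,s)\ln u(x,y)\ge C-\psi(s)$ for all $x\in\mathcal X'$ and $s\in\mathcal S$.*

*Proof.* Let $P$ attain $C$, and let $\mathcal X'$ be its support. Let $\mathcal U$ be the compact convex set of nonnegative $u$ satisfying (a).

On $\{u\in\mathcal U:u\ge\varepsilon\}$, the function $\mathbb E_{PVW}\ln u$ is continuous, concave in $u$ and linear in $V$. This set contains $(1-\varepsilon)u+\varepsilon$ for each $u\in\mathcal U$. By (1) and the minimax theorem, it contains some $u_\varepsilon$ with
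$$\mathbb E_{PVW}\ln u_\varepsilon\ge C+\ln(1-\varepsilon)\quad\text{for all }V\in\mathcal V(P).$$
A limit point $u$ as $\varepsilon\to0$ satisfies $\mathbb E_{PVW}\ln u\ge C$ on $\mathcal V(P)$. Taking $V=Q_0$ shows that $u(x,y)>0$ whenever $W(y|x,s)>0$ for some $s$. So $D$ is finite.

The convex sets
$$\{(PV,t):V\text{ any kernel},\ t\ge\mathbb E_{PV}D\}\quad\text{and}\quad\{(Q,t):Q\in\lambda_{\mathbf s},\ t<C\}$$
are disjoint. A separating hyperplane must involve $t$, because the first set projects onto all of $\Delta(\mathcal S)$ and $\lambda_{\mathbf s}$ has an interior point. We therefore obtain $\psi$ satisfying (b), with $\mathbb E_{PV}[D+\psi]\ge C$ for every kernel $V$. Equivalently,
$$\sum_xP(x)r(x)\ge C,\qquad r(x):=\min_s\,[D(x,s)+\psi(s)].$$

By Jensen's inequality, $Z=\sum_xP(x)e^{r(x)-C}\ge1$. Replace $u(x,y)$ by $u(x,y)e^{C-r(x)}$, and $P(x)$ by $P(x)e^{r(x)-C}/Z$. This divides the sums in (a) by $Z$, and makes (c) true. ∎

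### B. Splitting the messages

The next lemma is the core of the paper. It involves no channel.

**Lemma 5 (Splitting).** *Let $P$ have full support on $\mathcal X'$, and let $u\ge0$ satisfy $\sum_xP(x)u(x,y)\le1$ for all $y$. Put $U=\max\{1,\max u\}$. Let $d$ be the smallest nonzero value of $|u(x,y)-1|$, or $1$ if there is none. Let $\Lambda$ be an integer with*
$$\Lambda\ \ge\ \frac{1+2U/d}{\min_xP(x)}.\tag{4}$$
*Then for all $M$ and $n$ there is a feedback encoder such that, for every $y_1,\dots,y_n$, at most $\Lambda$ messages have weight*
$$w_m:=\prod_{t=1}^nu\big(x_t(m,y_1,\dots,y_{t-1}),\,y_t\big)\ \ge\ M.$$

*Proof.* Since $d\le U$, we have $\Lambda\ge3$. All weights start at $1$. If at most $\Lambda$ weights are positive at some time, this remains true and we are done. So assume that more than $\Lambda$ stay positive. Define
$$\Psi(w)=\inf_{z\in\mathbb R}\Big[\Lambda z+\sum_m\ln(1+w_me^{-z})\Big].$$
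The expression in brackets is convex in $z$ and tends to $+\infty$ in both directions. At its minimizer $z$, the numbers
$$\pi_m=\frac{w_me^{-z}}{1+w_me^{-z}}\in[0,1)$$
have sum $\Lambda$. Alice applies Lemma 1 to these numbers and $P$, and sends $x_m$ if her message is $m$. The assignment depends only on past outputs, so this defines a feedback encoder.

Suppose $y$ is received, and write $u_x=u(x,y)$. We bound the new potential by evaluating it at the old $z$. By (2),
$$\Psi_{\rm new}-\Psi\le\sum_m\ln\big(1+\pi_m(u_{x_m}-1)\big)\le\sum_x\Big[\ell_x(u_x-1)-\frac{\sigma_x(u_x-1)^2}{2U}\Big].$$
We have $\sum_x\Lambda P(x)(u_x-1)\le0$ and $|\ell_x-\Lambda P(x)|\le\eta$. Therefore
$$\Psi_{\rm new}-\Psi\le\sum_x|u_x-1|\Big(\eta-\frac{\sigma_x|u_x-1|}{2U}\Big).$$
Lemma 1 and (4) give $\sigma_x\ge2U\eta/d$. Each $|u_x-1|$ is either zero or at least $d$, so no summand is positive. Thus $\Psi$ never increases.

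Initially, the choice $z=\ln(M/\Lambda)$ gives $\Psi\le\Lambda\ln(eM/\Lambda)<\Lambda\ln M$. If $\Lambda$ final weights were at least $M$, we would have
$$\Psi\ge\inf_z\big[\Lambda z+\Lambda\ln(1+Me^{-z})\big]\ge\Lambda\ln M,$$
a contradiction. ∎

### C. Achievability

Apply Lemma 5 to $P$ and $u$ from Lemma 4, and put $L=\Lambda+1$. Bob lists the messages of weight at least $M$. For the true message, properties (b) and (c) give
$$\sum_tD(x_t,s_t)\ge nC-\sum_t\psi(s_t)\ge nC.$$

If the channel is deterministic, the left side equals $\ln w_m$. This proves part 1.

In general, the terms $\ln u(x_t,y_t)-D(x_t,s_t)$ are bounded martingale differences, whatever strategy James uses. By Azuma's inequality, $\ln w_m\ge nC-B\sqrt n$ with probability at least $1-\varepsilon$, for a suitable $B$. This proves part 2.

### D. Converse

Fix a feedback code, a uniform message $\mathbf m$, and $\eta>0$. Consider $J=\lfloor(1-\eta)n/k\rfloor$ initial blocks of length $k=\lceil\sqrt n\rceil$. After block $j$, a genie tells Bob the type $\tau_j$ of the states in that block. Let $\mathbf h_t$ be everything Bob knows before time $t$. James knows it too.

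**The attack.** At time $t$, James computes the law $P_t$ of $\mathbf x_t$ given $\mathbf h_t$. He draws $\mathbf s_t$ from $V(\cdot|\mathbf x_t)$, where $V\in\mathcal V(P_t)$ minimizes the mutual information. Given $\mathbf h_t$, the output depends on $\mathbf m$ only through $\mathbf x_t$, so
$$I(\mathbf m;\mathbf y_t\mid\mathbf h_t)\le C.$$

The law of $\mathbf s_t$ given $\mathbf h_t$ lies in $\lambda_{\mathbf s}$. By convexity, so does the conditional mean $Q_j$ of $\tau_j$ given Bob's knowledge at the start of block $j$.

James stops attacking after block $J$, or after the first block $j$ with
$$\Big\|\sum_{i\le j}(\tau_i-Q_i)\Big\|_\infty>J^{2/3}.$$
He fills the remaining positions with a sequence whose type is as close as possible to $Q_0$. By Kolmogorov's maximal inequality, he stops early with probability $o(1)$.

**Admissibility.** The overall state type is always within $O(J^{-1/3})$ of a convex combination of the $Q_j$ and $Q_0$ in which $Q_0$ has weight at least $\eta$. Since $Q_0$ is interior, the type lies in $\lambda_{\mathbf s}$ for large $n$.

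**Information.** By the chain rule, Bob's total information about $\mathbf m$ is at most
$$nC+(\eta+o(1))\,n\ln|\mathcal Y|+J|\mathcal S|\ln(k+1).$$
By Fano's inequality for lists, it is at least $(1-P_e)\ln M-\ln2-\ln L$, where $P_e$ is the error probability. Letting $n\to\infty$ and then $\eta\to0$ proves part 3. ∎

## X. Achievability for a prescribed list size

We now consider a cost channel and fix $L\ge2$ and $\mu>0$. In this section $c$ is finite. Infinite values may be replaced by finite ones, since this preserves the inequality $\sum_tc(x_t,y_t)\le pn$.

A *profile* is a finite, possibly empty, list $\omega=(\omega_i)$ with $0<\omega_i\le1/L$ and $\gamma:=1-\sum_i\omega_i\ge0$. We think of $\omega_i$ as the mass of a leader and of $\gamma$ as the mass of the crowd. Define
$$H(\omega)=\max_{(x_i),\,P}\ \min_y\Big[\mu\sum_i\omega_i\,c(x_i,y)-\gamma\ln\sum_xP(x)e^{-\mu c(x,y)}\Big],\qquad g_L(\mu)=\inf_\omega H(\omega).\tag{5}$$
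The empty profile gives $H=g(\mu)$, so $g_L\le g$.

**Theorem 6.** $C^{\rm fb}_{L-1}\ge g_L(\mu)-\mu p$.

*Proof.* Let $\kappa=\mu\max c$, and take $\varepsilon>0$ with $2\varepsilon<1/L$ and $\varepsilon\kappa\le1$. Define
$$\pi(s)=\begin{cases}e^s,&s\le\ln\varepsilon,\\ \min\{\varepsilon+\varepsilon^2(s-\ln\varepsilon),\,1/L\},&s>\ln\varepsilon,\end{cases}\qquad f(s)=\int_{-\infty}^s\pi(r)\,dr.$$
We use three properties of $f$.

- (i) $f(s+r)\le f(s)+\pi(s)(e^r-1)$ for all $s$ and $r$. This holds because $\pi(s)e^{-s}$ is nonincreasing.
- (ii) If $\pi(s)>2\varepsilon$ and $|r|\le\kappa$, then $f(s+r)\le f(s)+\pi(s)r+\varepsilon^2\kappa^2/2$. Indeed, $s>\ln\varepsilon+1/\varepsilon$, and $\pi$ is $\varepsilon^2$-Lipschitz on $[\ln\varepsilon,\infty)$.
- (iii) $f(s)\ge s/L-B_\varepsilon$ for all $s$, for some constant $B_\varepsilon$.

Let $M>L$, and let $b_m$ be the cost that message $m$ has accumulated so far. Put
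$$\Psi=\min_z\Big[z+\sum_mf(-\mu b_m-z)\Big].$$
The minimum is attained, and at a minimizer the numbers $\pi_m=\pi(-\mu b_m-z)$ sum to $1$.

**Encoding.** Call $m$ a leader if $\pi_m>2\varepsilon$. There are fewer than $1/(2\varepsilon)$ leaders, and their masses form a profile $\omega$. Choose $(x_i)$ and $P$ attaining $H(\omega)$, and give leader $i$ the symbol $x_i$.

The other messages have total mass $\gamma$, in items of size at most $2\varepsilon$. By filling the symbols one after another, distribute them so that symbol $x$ receives mass at most $\gamma P(x)+2\varepsilon$.

**One step.** Suppose $y$ is received. Put
$$\theta=-\ln\sum_xP(x)e^{-\mu c(x,y)}\in[0,\kappa],$$
and evaluate the new potential at $z-\theta$. The argument of $f$ for a message with symbol $x$ moves by $\theta-\mu c(x,y)\in[-\kappa,\kappa]$.

By (i), the crowd's contribution increases by at most
$$\sum_x(\gamma P(x)+2\varepsilon)\,e^{\theta-\mu c(x,y)}-\gamma\le2\varepsilon|\mathcal X|e^\kappa.$$
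By (ii), the leaders' contribution increases by at most
$$(1-\gamma)\theta-\mu\sum_i\omega_ic(x_i,y)+\varepsilon\kappa^2/4.$$
Adding the change $-\theta$ in $z$ gives
$$\Psi_{\rm new}-\Psi\le-\gamma\theta-\mu\sum_i\omega_ic(x_i,y)+O(\varepsilon)\le-g_L(\mu)+O(\varepsilon),$$
where the implied constant depends only on $\kappa$ and $|\mathcal X|$.

**Decoding.** Bob lists the messages with $b_m\le pn$, which include the true one. Initially $\Psi\le\ln(M/\varepsilon)+\varepsilon$. If $L$ messages were listed, then (iii) would give $\Psi\ge-\mu pn-LB_\varepsilon$ at the end, and hence
$$\ln M\ge n\big(g_L(\mu)-\mu p-O(\varepsilon)\big)-O_\varepsilon(1).$$
Since $\varepsilon$ is arbitrary, every rate below $g_L(\mu)-\mu p$ is achievable. ∎

## XI. Unique decoding at low noise

If every two inputs share a free output, James can confuse any two messages at no cost. We therefore assume that some inputs $x^0,x^1$ share none. Put
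$$c_*=\min\Big\{1,\ \min_y\max\{c(x^0,y),c(x^1,y)\}\Big\}>0,\qquad k=|\mathcal X|,\qquad\mu_0=\frac{4k\ln k}{c_*}.$$

**Theorem 7.** *For such a cost channel, $C_1^{\rm fb}\ge g(\mu)-\mu p$ for all $\mu\ge\mu_0$. If moreover $g(\mu)<\sup g$ for every finite $\mu$, then $C_1^{\rm fb}=C$ for all sufficiently small $p>0$.*

*Proof.* First assume that $c$ is finite. We show that $g_2(\mu)\ge g(\mu)$ for $\mu\ge\mu_0$. Let $P^*$ attain (3), and fix a profile.

*Case 1: $\gamma\ge1/4$ and all $\omega_i\le1/(4k)$.* Place the leaders one at a time, keeping the load $\ell_x$ of each symbol at most $P^*(x)$. This is possible because the unused capacity always totals at least $1/4$. Set $P=(P^*-\ell)/\gamma$. By concavity of the logarithm, for every $y$,
$$\sum_x\ell_x\ln e^{-\mu c(x,y)}+\gamma\ln\sum_xP(x)e^{-\mu c(x,y)}\le\ln\sum_xP^*(x)e^{-\mu c(x,y)}\le-g(\mu).$$
So $H(\omega)\ge g(\mu)$.

*Case 2: all other profiles.* We form two groups, each of mass at least $1/(4k)$, keeping the crowd together.

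- If some $\omega_i>1/(4k)$, that leader is one group. The rest has mass at least $1/2$.
- Otherwise the leaders have total mass above $3/4$, and some subset of them has mass in $[1/4,1/2]$.

Give the two groups the symbols $x^0$ and $x^1$. Every output charges one of the groups at least $c_*$, so
$$H(\omega)\ge\frac{\mu c_*}{4k}\ge\ln k\ge g(\mu).$$

Theorem 6 now gives the first claim for finite $c$. In general, apply it to $\min\{c,K\}$ with $K\ge1$. The constant $\mu_0$ does not depend on $K$, and the value (3) converges to $g(\mu)$ as $K\to\infty$.

For the second claim, choose $\mu_1$ with $g(\mu_1)>g(\mu_0)$. For small $p$, the first claim and Theorem 3 give
$$C\ge C_1^{\rm fb}\ge g(\mu_1)-\mu_1p>g(\mu_0).$$
Take $P,u,\psi$ from Lemma 4. By (b) and linear programming duality, there is $\mu\ge0$ with $\psi(s)\le\mu(a(s)-p)$ for all $s$. Then (c) gives $u(x,y)\ge e^{C+\mu p-\mu c(x,y)}$, and (a) gives
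$$C\le g(\mu)-\mu p.$$
This forces $g(\mu)>g(\mu_0)$, so $\mu>\mu_0$. The first claim now shows $C_1^{\rm fb}\ge C$. ∎

**Remark.** The hypotheses hold whenever distinct inputs have disjoint sets of free outputs, and some error turns an input into a free output of another input. In that case $\sup g=\ln k$. Attaining this value at a finite $\mu$ would force $P$ to be uniform, and the sum in (3) would then exceed $1/k$ at that output. This covers the $q$-ary, Lee, $Z$ and adder channels.

## XII. The $q$-ary channel

Let $\mathcal X=\mathcal Y=\mathbb Z_q$ and $c(x,y)=\mathbf 1[x\ne y]$. The uniform distribution attains (3), so
$$g(\mu)=\ln q-\ln\big(1+(q-1)e^{-\mu}\big).$$
This function is bounded and strictly concave, with $g(0)=0$ and $g'(0)=1-1/q$. For $0<p<1-1/q$, the maximum of $g(\mu)-\mu p$ is attained where $g'(\mu)=p$, and equals the volume bound
$$C(p)=\ln q-h(p)-p\ln(q-1).$$
For $q>L$, let $\mu_L$ be the unique positive root of $g(\mu)=(1-1/L)\mu$, and put $p_L=g'(\mu_L)<1-1/L$.

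**Theorem 8.** *If $L\ge2$ and $q\ge2L-1$, then*
$$C^{\rm fb}_{L-1}=\begin{cases}\ln q-h(p)-p\ln(q-1),&0<p\le p_L,\\ \mu_L\,(1-1/L-p),&p_L\le p\le1-1/L,\\ 0,&p\ge1-1/L.\end{cases}$$

For $L=2$ one finds $\mu_2=2\ln(q-1)$ and $p_2=1/q$. So for every $q\ge3$, unique decoding with feedback attains the volume bound on the whole interval $0<p\le1/q$.

### A. Achievability

Let $\mu\ge\mu_L$ and write $g=g(\mu)$. By concavity, $\mu-g\ge\mu/L\ge\mu/q$. We show that $g_L(\mu)\ge g$.

Fix a profile. Pack the leaders into bins of capacity $1/L$, opening a new bin whenever the next leader does not fit. Any two consecutive bins together hold more than $1/L$, so at most $2L-1\le q$ bins are used. Identify the bins with symbols, and let $\ell_y\le1/L$ be the load of symbol $y$.

The expression in (5) at output $y$ equals
$$\mu-\mu\ell_y-\gamma\ln\big(1+P(y)(e^\mu-1)\big).$$
Put $A_y=\mu-g-\mu\ell_y\ge0$. If $\gamma=0$, the expression is already at least $g$. Otherwise it is at least $g$ exactly when
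$$P(y)\le\widetilde P(y):=\frac{e^{A_y/\gamma}-1}{e^\mu-1}.$$
The numbers $\widetilde P(y)$ are nonnegative, so it suffices to show that they sum to at least $1$.

The average of $A_y/\gamma$ over $y$ is
$$\frac{\mu-g-(1-\gamma)\mu/q}{\gamma}\ge\mu-g.$$
By convexity of the exponential,
$$\sum_ye^{A_y/\gamma}\ge qe^{\mu-g}=e^\mu+q-1.$$
This says precisely that $\sum_y\widetilde P(y)\ge1$.

By Theorem 6, $g(\mu)-\mu p$ is achievable for every $\mu\ge\mu_L$. For $p\le p_L$, choose $\mu$ with $g'(\mu)=p$. For $p\ge p_L$, choose $\mu=\mu_L$. These give the stated rates.

### B. Converse

We use Berlekamp's two-stage argument [5]. Fix $\rho<1-1/q$ and $t=\lfloor\alpha n\rfloor$. For each message, distinct additive error patterns of length $t$ produce distinct outputs, even with feedback. Counting shows that if the rate exceeds $\alpha C(\rho)$, then for large $n$ some output prefix of length $t$ is compatible with $L$ messages, each with at most $\rho t$ errors.

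Taking $\alpha=1$ and $\rho=p$ proves the first case.

For $p_L<p<1-1/L$, take $\rho=p_L$. After time $t$, James lets the output agree with the $L$ messages in turn. Each of them then suffers at most $(1-1/L)(n-t)+1$ further errors. All $L$ remain compatible for large $n$ as soon as
$$\alpha p_L+(1-\alpha)(1-1/L)<p.$$
Since $C(p_L)=\mu_L(1-1/L-p_L)$, letting $\alpha$ decrease to the boundary of this condition gives the upper bound $\mu_L(1-1/L-p)$. The last case follows by monotonicity in $p$. ∎

## XIII. Sanity checks

**The warmup.** For bit flips with $p=0.4$, take $P$ uniform and $u\in\{1.2,0.8\}$. Then $U=1.2$ and $d=0.2$, so (4) reads $\Lambda\ge26$. The ternary example is Theorem 8 with $q=3$, $L=2$ and $p=0.2<1/3$.

**Berlekamp and Zigangirov.** Let $q=L=2$. Masses of size at most $1/2$ and total at most $1$ can be split into two bins of load at most $2/3$. The argument of Section XII-A then applies whenever $g(\mu)\le\mu/3$. It yields the volume bound followed by the tangent line through $(1/3,0)$, which is the known capacity [5], [6].

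**The extra hypothesis in Theorem 7 is needed.** Let $q\ge3$, and let James pay one unit to replace $x$ by any two-element set containing it. For $p<1$ we have $C=\ln q-p\ln2$, and Theorem 3 achieves this with a fixed list size.

At any rate above $(1-p)\ln q$, two messages have the same error-free outputs for the first $\lceil(1-p)n\rceil$ steps. James can confuse them from then on. So $C_1^{\rm fb}\le(1-p)\ln q<C$ for every $0<p<1$. Accordingly, $g$ reaches its supremum at $\mu=\ln2$.

## XIV. Concluding remarks and open problems

With feedback, the list decoding capacity of a general adversarial channel is attained at a fixed list size. Several questions remain.

1. **Input constraints.** Our encoder does not control the type of the transmitted word. Does a fixed list size suffice when this type is constrained?
2. **Small lists at high noise.** Theorem 6 is tight in the cases of Theorems 7 and 8. What is the capacity for every $L$ on every channel?
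3. **Limited feedback.** How many bits of feedback are needed to make the list size independent of the gap to capacity?
4. **No feedback.** The optimal list size at gap $\delta$ remains open, and our arguments do not bound it.
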